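\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Two Trinomials and Rolle's Theorem]{Counting the Positive Roots of Two
Trinomials by Applying Rolle's Theorem Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Rojas, and Wang that two bivariate
trinomials with real exponents have at most $5$ isolated common roots in the
positive quadrant. It uses Rolle's Theorem twice and one factorization into
three monotone functions. Wronskians, dessins d'enfants, and lists of sign
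patterns for the exponents are not needed. We also prove the other assertions
of their theorem: the bound $5$ is attained, a trinomial and an $m$-nomial have
at most $2^m-2$ isolated positive roots, and the maximum is unchanged if only
non-degenerate roots are counted. All computations can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

By Descartes' Rule of Signs, a nonzero sum of at most $m$ terms $cx^a$ has at
most $m-1$ positive roots. This holds even for real exponents, as one sees by
dividing by one term, differentiating, and using Rolle's Theorem inductively.
The sharp analogue for two trinomials in two variables is known, but its proofs
have been considerably harder. We show that the same few operations,
together with one logarithm, are enough.

\begin{nota}
An {\bf $m$-nomial} is a function $\sum_{i=1}^m c_ix^{a_i}y^{b_i}$ on the open
quadrant $\R^2_+$, with nonzero real coefficients $c_i$ and distinct
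{\bf exponent vectors} $(a_i,b_i)\in\R^2$. A system $F=(g_1,g_2)$ has
{\bf type $(3,m)$} if $g_1$ is a trinomial and $g_2$ is an $m$-nomial. All roots
of $F$ are taken in $\R^2_+$. A root is {\bf isolated} if it lies on no
non-trivial arc of roots, and {\bf non-degenerate} if the Jacobian matrix of $F$
is invertible there.
\end{nota}

Kushnirenko's Conjecture predicted at most $2\cdot 2=4$ non-degenerate roots for
type $(3,3)$. Haas \cite{haas} refuted it by an example with $5$, and Li, Rojas,
and Wang \cite{lrw} then showed that no example has more.

\begin{dfn}
Over all systems of type $(3,m)$, let $\cN(3,m)$ be the supremum of the number
of isolated roots, and $\cN'(3,m)$ the supremum of the number of non-degenerate
roots.
\end{dfn}

\begin{thm}[Li, Rojas, and Wang {\cite[Theorem 1]{lrw}}]
\label{thm:main}
Let $m\geq 3$. Then
\[ \cN'(3,m)=\cN(3,m)\leq 2^m-2, \]
so that $\cN(3,4)\leq 14$ and $\cN(3,5)\leq 30$. Moreover, $\cN(3,3)=5$.
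\end{thm}

The difficulty lies in lowering $2^3-2=6$ to $5$. Here is the idea. The roots
correspond to the zeros of a function $f$ on $(0,1)$. There are two polynomials
$L,M$ of degree at most one such that the critical points of $f$ lie in the set
$J$ where $LM>0$. On $J$ they are the zeros of a function $G$, and $G'$ vanishes
exactly where
\[ \frac{L}{t}\cdot\frac{M}{1-t}\cdot(L+M) \]
equals a certain constant. If $J$ is an interval, this is a cubic equation and
we get $3+1+1=5$ roots at most. If $J$ has two pieces, then all three factors
are monotone and vanish in the gap between the pieces. Each piece then contains
at most one solution, and we get $2+2+1=5$ roots at most.

\subsection{Closely Related Results}

Khovanski's theory of fewnomials \cite{kho} gives a finite but very large bound
for $\cN'(3,m)$. The proof of $\cN(3,3)\leq 5$ in \cite{lrw} sorts four
exponents into eight cases by sign. Four of these cases need lemmata of their
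own, most with further subcases.

M\"uller and Regensburger \cite{mr} found a much shorter proof, the simplest
earlier one that we know of. Writing $f=S+T-1$ as in Lemma \ref{lemma:five}
below, they work with the Wronskians of $1,S,T$ and an auxiliary polynomial of
degree at most two. Our cubic is the Wronskian $W(1,S,T)$ up to a non-vanishing
factor, so their work is the closest to ours. We know their argument only in
outline, and we claim no priority for any single identity below.

El Hilany \cite{eh}, and El Hilany and Tavenas \cite{eht}, view $f'=0$ as an
equation $t^\alpha(1-t)^\beta P/Q=1$ with $P$ and $Q$ polynomials. Our first
step is the same. They then bound the number of solutions by means of dessins
d'enfants, in a generality that we do not attempt. What we contribute is the
treatment of the second step: we work only on $J$, and the factorization above
settles the one case where counting degrees is not enough.

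For large $m$ the bound $2^m-2$ has been superseded by bounds cubic in $m$
\cite{kpt,mr,eht}. Recent work also treats intersection multiplicities with a
trinomial curve \cite{mou} and arbitrary bivariate systems with five monomials
\cite{ww}. We use none of these results.

\subsection{Plan of the Proofs}

Section \ref{sec:red} reduces the problem to one variable, as in \cite{lrw}.
Section \ref{sec:proof} proves Theorem \ref{thm:main}. The new argument is
Lemma \ref{lemma:five}, while Lemmata \ref{lemma:ind} and \ref{lemma:pert} are
streamlined forms of the induction and the perturbation in \cite{lrw}. Section
\ref{sec:geo} reads off a condition on Newton polygons from the same
computation.

\section{The Collinear and Triangular Cases}
\label{sec:red}

A trinomial with a root in $\R^2_+$ has one term whose sign is opposite to that
of the other two. Dividing by the negative of that term puts it in the form
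\begin{equation}
\label{eq:normal}
Ax^ay^b+Bx^cy^d-1, \qquad A,B>0.
\end{equation}
We call the trinomial {\bf collinear} if its three exponent vectors lie on a
line, which means $ad=bc$, and {\bf triangular} otherwise.

Two monomials with positive coefficients and linearly independent exponent
vectors can serve as new coordinates on $\R^2_+$, because in terms of
$(\log x,\log y)$ this is an invertible affine substitution. Such a
{\bf monomial change of coordinates} preserves isolated roots. It sends
$m$-nomials to $m$-nomials, and acts on exponent vectors by an invertible linear
map.

\begin{lemma}
\label{lemma:red}
Let $F=(g_1,g_2)$ have type $(3,m)$, with $g_1$ in the form \eqref{eq:normal}.
\begin{enumerate}
\item If $g_1$ is collinear, then $F$ has at most $2(m-1)$ isolated roots.
\item If $g_1$ is triangular, then a monomial change of coordinates turns $F$
into $(x+y-1,\,g)$, where $g$ is an $m$-nomial.
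\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the coordinates $u=x^ay^b$ and $v=x^{-b}y^a$. Then $g_1$ is a
trinomial in $u$ alone, so by Descartes' Rule it vanishes on at most two rays
$u=\text{constant}$. On each ray $g_2$ is a sum of at most $m$ terms in $v$.
Either it vanishes on the whole ray, which then contains no isolated root, or it
has at most $m-1$ zeros there. For (2), use the coordinates $Ax^ay^b$ and
$Bx^cy^d$.
\end{proof}

The roots of $(x+y-1,\,g)$ are the points $(t,1-t)$ for which $t\in(0,1)$ is a
zero of the real analytic function
\begin{equation}
\label{eq:f}
f(t):=g(t,1-t).
\end{equation}
If $f\equiv0$, no root is isolated, and otherwise every root is. The Jacobian
determinant at $(t,1-t)$ is $-f'(t)$, so non-degenerate roots correspond to
simple zeros of $f$.

\section{One Logarithm and Three Monotone Factors: Proving Theorem
\ref{thm:main}}
\label{sec:proof}

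We need three facts about functions on $(0,1)$. Zeros are counted without
multiplicity.

\begin{lemma}
\label{lemma:five}
Let $S:=At^a(1-t)^b$ and $T:=Bt^c(1-t)^d$, where $A,B>0$ and
$\Delta:=ad-bc\neq0$. If $f:=S+T-1$ is not identically zero, then it has at most
five zeros in $(0,1)$.
\end{lemma}

\begin{proof}
Put $L:=a(1-t)-bt$ and $M:=dt-c(1-t)$. Then
\[ \frac{S'}{S}=\frac{L}{t(1-t)},\qquad \frac{T'}{T}=-\frac{M}{t(1-t)},\qquad
L'M-LM'=-\Delta. \]
So $f'=0$ exactly where $LS=MT$, and $L$ and $M$ have no common zero. Hence the
zeros of $f'$ all lie in $J:=\{t\in(0,1) : LM>0\}$, and they are the zeros of
\[ G:=\log\frac{LS}{MT} \]
on $J$. The three identities above give
\begin{equation}
\label{eq:key}
G'=\frac{H-\Delta}{LM},\qquad\text{where}\qquad
H:=\frac{L}{t}\cdot\frac{M}{1-t}\cdot(L+M).
\end{equation}
Suppose that $f$ has six zeros. By Rolle's Theorem, $G$ has five zeros in $J$.

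{\bf If $J$ is an interval}, then $G'$ has four zeros. So the polynomial
\begin{equation}
\label{eq:cubic}
LM(L+M)-\Delta\,t(1-t),
\end{equation}
which has degree at most three, is identically zero. Thus $G$ is constant, hence
zero, and $f'=0$ on $J$. Being analytic, $f$ is constant, hence zero, contrary
to our hypothesis.

{\bf If $J$ is not an interval}, then $J=(0,t_1)\cup(t_2,1)$, where $t_1<t_2$
are the zeros of $L$ and $M$ in some order. Both $L$ and $M$ change sign from
one piece to the other, and they agree in sign on $J$. So $L+M$ also changes
sign, and vanishes in $[t_1,t_2]$. The three factors of $H$,
\[ \frac{a}{t}-(a+b),\qquad \frac{d}{1-t}-(c+d),\qquad L+M, \]
are therefore strictly monotone on $(0,1)$, each with its zero in $[t_1,t_2]$.
It follows that $|H|$ strictly decreases on $(0,t_1)$ and strictly increases on
$(t_2,1)$. On each piece, then, $G'$ has at most one zero and $G$ has at most
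two. This contradicts $G$ having five zeros.
\end{proof}

\begin{lemma}
\label{lemma:ind}
Let $k,D\geq1$ be integers, let $p_1,\ldots,p_k$ be real polynomials of degree
less than $D$ (possibly zero), and let $a_i,b_i\in\R$. If
$h:=\sum_{i=1}^k p_i(t)\,t^{a_i}(1-t)^{b_i}$ is not identically zero on $(0,1)$,
then it has fewer than $(2^k-1)D$ zeros there.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. For $k>1$, dividing by
$t^{a_k}(1-t)^{b_k}$ lets us assume that the last summand is $p_k$. Since
\[ \bigl(p\,t^a(1-t)^b\bigr)'
=\bigl(t(1-t)p'+(a(1-t)-bt)p\bigr)\,t^{a-1}(1-t)^{b-1}, \]
the derivative $h^{(D)}$ is a sum of $k-1$ terms of the same kind, with
polynomials of degree less than $2D$. If $h^{(D)}\equiv0$, then $h$ is a nonzero
polynomial of degree less than $D$ and we are done. Otherwise $h^{(D)}$ has
fewer than $(2^{k-1}-1)\,2D$ zeros. By Rolle's Theorem $h$ has at most $D$ more,
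so fewer than $(2^k-1)D$.
\end{proof}

\begin{lemma}
\label{lemma:pert}
Let $f\not\equiv0$ be real analytic on $(0,1)$ with $r$ zeros, where
$1\leq r<\infty$. Then there is a $\delta$ with $|\delta|<1$ such that
$f-\delta$ has at least $r$ simple zeros.
\end{lemma}

\begin{proof}
Choose $2r$ disjoint open intervals, one adjoining each zero on each side. On
every one of them, $|f|$ takes all sufficiently small positive values. So for
small $\eta>0$, one of the equations $f=\eta$ and $f=-\eta$ has at least $r$
solutions. As $f$ is analytic and non-constant, it has only countably many
critical values, and we can choose $\eta$ so that $\pm\eta$ are not among them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf The general bound, and $\cN'=\cN$.}
Non-degenerate roots are isolated, so $\cN'(3,m)\leq\cN(3,m)$. Now let
$F=(g_1,g_2)$ have type $(3,m)$ and $r\geq1$ isolated roots. We must show that
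$r\leq2^m-2$ and $r\leq\cN'(3,m)$.

If $g_1$ is collinear, then $r\leq2(m-1)\leq2^m-2$ by Lemma \ref{lemma:red}.
Also $2(m-1)\leq\cN'(3,m)$, because
$\bigl((x-1)(x-2),\,\prod_{j=1}^{m-1}(y-j)\bigr)$ has type $(3,m)$ and $2(m-1)$
non-degenerate roots.

If $g_1$ is triangular, we may take $F=(x+y-1,\,g)$. After dividing $g$ by one
of its terms, we may also assume that it has constant term $1$. The function $f$
in \eqref{eq:f} is not identically zero and has $r$ zeros. Lemma \ref{lemma:ind}
with $k=m$ and $D=1$ gives $r\leq2^m-2$. With $\delta$ as in Lemma
\ref{lemma:pert}, the system $(x+y-1,\,g-\delta)$ has type $(3,m)$ and at least
$r$ non-degenerate roots. So $r\leq\cN'(3,m)$.

\smallskip
{\bf The bound $\cN(3,3)\leq5$.}
Let $m=3$. If either trinomial is collinear, then $r\leq4$ by Lemma
\ref{lemma:red}. Otherwise we may take $F=(x+y-1,\,g)$ with $g$ triangular and
in the form \eqref{eq:normal}, and Lemma \ref{lemma:five} gives $r\leq5$.

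\smallskip
{\bf The bound $\cN(3,3)\geq5$.}
For $\eps>0$, consider the system
\[ \bigl(x^2+y-1,\ \ 11xy^{\eps}+9x^{-\eps}y^2-10\bigr). \]
Its roots correspond to the zeros in $(0,1)$ of
\[ \varphi_\eps(x):=11x(1-x^2)^{\eps}+9x^{-\eps}(1-x^2)^2-10. \]
The limiting function $\varphi_0(x)=11x+9(1-x^2)^2-10$ satisfies
\[ \varphi_0(\tfrac1{11})<0,\qquad \varphi_0(\tfrac12)=\tfrac9{16}>0,\qquad
\varphi_0(\tfrac34)=-\tfrac7{256}<0,\qquad \varphi_0(\tfrac{10}{11})>0. \]
Fix $\eps>0$ so small that $\varphi_\eps$ has the same signs at these four
points. Since $\varphi_\eps\to+\infty$ as $x\to0^+$ and $\varphi_\eps\to-10$ as
$x\to1^-$, it changes sign at least five times. Its zeros are isolated because
it is analytic, so the system has at least five isolated roots.
\end{proof}

\begin{rem}
The inequality $\cN(3,3)\geq5$ is due to Haas \cite{haas}. The system above is
modelled on the numerical example in \cite[Section 3]{lrw}, with constants
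chosen so that no machine computation is needed.
\end{rem}

\section{A Geometric Consequence}
\label{sec:geo}

The {\bf Newton polygon} of a trinomial is the convex hull of its exponent
vectors. Li, Rojas, and Wang show by a separate argument that five roots can
occur only when the Minkowski sum of the two Newton polygons is a hexagon. This
can be read off from \eqref{eq:cubic}. See \cite{eh,mr} for further restrictions
on the exponents.

\begin{cor}
If a system of type $(3,3)$ has five isolated roots, then both Newton polygons
are triangles, and no side of one is parallel to a side of the other. In
particular, their Minkowski sum is a hexagon.
\end{cor}

\begin{proof}
Both trinomials are triangular by Lemma \ref{lemma:red}. Our reductions preserve
parallelism of sides, so we may work in the setting of Lemma \ref{lemma:five}.
The polynomials $L$, $M$, and $L+M$ have the form $\alpha(1-t)-\beta t$, where
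$(\alpha,\beta)$ runs over the sides $(a,b)$, $(-c,-d)$, and $(a-c,b-d)$ of the
second triangle. The sides of the first triangle have directions $(1,0)$,
$(0,1)$, and $(1,-1)$.

Suppose that two sides are parallel. Then one of $L$, $M$, $L+M$ is a nonzero
constant multiple of $1-t$, $t$, or $1$, and so has no zero in $(0,1)$. By the
proof of Lemma \ref{lemma:five}, $J$ is then an interval. Moreover, the
polynomial \eqref{eq:cubic} vanishes at $1$, or vanishes at $0$, or has degree
at most two. Five zeros of $f$ give it three zeros in $J$, so it is identically
zero. As before this forces $f\equiv0$, a contradiction.
\end{proof}

\end{document}
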